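\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\newcommand{\xcint}{\xc_{\mathrm{int}}}
\newcommand{\xcdec}{\xc_{\mathrm{dec}}}
\DeclareMathOperator{\spoke}{spoke}
\DeclareMathOperator{\rim}{rim}

\title{Extension Complexity, Integrality, and Decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An extended formulation of a $0/1$ polytope may have vertices that project to
fractional points. We prove that avoiding such vertices can cost an exponential
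number of inequalities, already for matroid intersection. The convex hull $R_n$
of the rainbow spanning trees on $n$ vertices has extension complexity
$\Oh(n^3)$, but every extension of $R_n$ whose vertices project to integer
points has $2^{\Omega(n^{1/7})}$ facets. In particular, $R_n$ is not the image,
under an integral affine map, of any totally unimodular or network flow polytope
of polynomial size.

We also construct $0/1$ polytopes with $\Oh(k^3)$ facets whose extensions with
the integer decomposition property all have $2^{\Omega(k)}$ facets. Kolman,
Kouteck\'y and Tiwary asked by how much decomposable extension complexity can
exceed extension complexity. Our results show that the gap can be exponential,
and that it can arise at either of two steps: in passing from general to
integral extensions, and in passing from integral to decomposable ones.
\end{abstract}

\noindent\textbf{Keywords:} Extension Complexity, Hidden Vertices, Integer
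Decomposition Property, Matroid Intersection

\section{Introduction}

By the early '90s, network flows, disjunctive programming and dynamic
programming had become the standard sources of compact extended formulations
(see the survey of Conforti et al.~\cite{CCZ}). These methods deliver more than
the definition asks for. An extension only has to project onto the target
polytope, but the extensions that they produce are themselves integral. This
matters whenever the new variables are put to use: one may attach costs to them,
or pass to a face, and a basic optimal solution still describes a combinatorial
object. Kolman, Kouteck\'y and Tiwary~\cite{KKT} established an even stronger
guarantee for all problems definable in monadic second order logic (MSO) on
graphs of bounded treewidth. Their extensions are \emph{decomposable}: every
integer point of the $r$-th dilate is a sum of $r$ integer points of the
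extension. They asked how much this property can cost in general.

In this paper we determine that the cost of either guarantee can be exponential.
For a $0/1$ polytope $P$, let $\xc(P)$ be the smallest size of an extension,
$\xcint(P)$ the smallest size of an extension whose vertices project to integer
points, and $\xcdec(P)$ the smallest size of a decomposable extension. Then
\[
 \xc(P)\ \le\ \xcint(P)\ \le\ \xcdec(P)\ \le\ 2^{\xc(P)} .
\]
To our knowledge, no superpolynomial gap between any two of the three measures
was known.

\subsection{Our Contribution}

Our main result separates the first two measures on a textbook instance of
matroid intersection. Let $R_n$ be the convex hull of the spanning trees of
$K_n$ whose edges are given the colours $1,\dots,n-1$, each colour being used
once. Classical theorems of Edmonds and Martin give $\xc(R_n)=\Oh(n^3)$. We prove
that
\[
 \xcint(R_n)\ \ge\ 2^{\Omega(n^{1/7})}.
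\]
No assumption is made on the symmetry, the coefficients or the additional
variables of the extension.

The usual lower bound techniques look only at the slack matrix of the polytope,
which here has small nonnegative rank. We have to produce a hard matrix from the
unknown extension instead. Suppose that a polytope satisfies an inequality
$|f_1|+\dots+|f_m|\le g$, where $g$ and the $f_i$ are affine. This stands for
$2^m$ linear inequalities, and the obvious way to save on them is to introduce a
variable for each $|f_i|$. We show that, in an approximate sense, \emph{every}
small extension does so for most $i$. An equation $f_i=0$, which cuts through
the interior of the original polytope, therefore behaves almost like a face of
the extension. If the extension is integral, then so are its faces, and we
obtain an approximate formulation of the \emph{integer hull} of a section of the
original polytope. The subtour inequalities of $R_n$ have the required form, and
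suitable sections of $R_n$ encode the stable set problem.

Our second result separates the last two measures. We construct a $0/1$ polytope
$P_k$ with $\Oh(k^3)$ facets and $\xcdec(P_k)\ge 2^{\Omega(k)}$. The reason is
different. A small decomposable extension makes a function of the vertices nearly
affine as soon as that function respects all short additive relations among
them. In $P_k$, the products of pairs of the first $k$ coordinates respect all
relations of length less than $2^k$.

\subsection{Applications}

Totally unimodular systems, which include network flows with capacities, define
decomposable polytopes. So do the constructions by glued products
in~\cite{KKT}. Our bounds apply to all of these at once. In particular, although
the intersection of a graphic and a partition matroid has a compact linear
program, it is not a flow problem of polynomial size in disguise
(Corollary~\ref{cor:tu}).

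In mixed-integer programming, a formulation is called \emph{sharp} if its linear
relaxation projects onto the convex hull of the feasible set, and \emph{ideal}
if the vertices of the relaxation satisfy the integrality
constraints~\cite{Vielma}. Our main theorem gives a set of $0/1$ vectors for
which ideal formulations, with the original variables declared binary, are
exponentially larger than sharp ones.

\subsection{Organization}

Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim}
fixes notation and states the results that we import. In
Section~\ref{sec:tools} we prove two lemmas on the affine functions that a small
extension must carry. The first is applied to $R_n$ in Section~\ref{sec:int},
and the second to $P_k$ in Section~\ref{sec:dec}. Section~\ref{sec:ext} contains
corollaries and the questions that we leave open.

\section{Related Work}\label{sec:related}

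\subsection{Restricted Extended Formulations}

The closest work is that of Pashkovich and Weltge~\cite{PW}. They call a vertex
of an extension \emph{hidden} if it does not project to a vertex, and they show
that for some polytopes, such as heptagons in general position, every extension
of minimum size has hidden vertices. Thus forbidding hidden vertices can increase
the size. Decomposable extension complexity was introduced in~\cite{KKT}, along
with the problem of comparing it to extension complexity.

Large gaps are known for other restrictions. Kaibel, Pashkovich and
Theis~\cite{KPT} proved one for symmetric extensions, and Kaibel and
Walter~\cite{KW} for extensions that are simple polytopes. Fiorini and
Pashkovich~\cite{FP} proved exponential lower bounds for formulations by
\emph{uncapacitated} flows, and Jerrum and Snir~\cite{JS} for pure dynamic
programs. Both of these last bounds hold for the assignment problem, whose
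natural description is small and totally unimodular, so they do not extend to
integral or decomposable extensions.

\subsection{Lower Bound Techniques}

Yannakakis~\cite{Yan} related extension complexity to nonnegative rank. This led
to exponential bounds for the correlation and stable set polytopes~\cite{FMPTW}
and for the matching polytope~\cite{Rot}. Such bounds have been carried over to
formulations with few integer variables~\cite{CWZ}, and there has been recent
progress for semidefinite programs~\cite{KL}. These results concern polytopes
that have no small extension at all. We use one result of this line, the version
of Razborov's lemma~\cite{Raz} due to Braun et al.~\cite{BFPS}.

Several other ingredients of our proofs are known. Lemma~\ref{lem:abs} rests on
the level-one inequality of Fourier analysis (see~\cite{IMR}), which Chan et
al.~\cite{CLRS} applied to nonnegative factorizations. Averaging over random
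embeddings of a small instance is familiar from~\cite{Raz,Rot}. Stable set
polytopes of subdivided graphs were used by Avis and Tiwary~\cite{AT}. The
functions in Lemma~\ref{lem:short} are Freiman homomorphisms~\cite{TV}.
Section~\ref{sec:dec} uses the threshold rounding behind the Lov\'asz
extension~\cite{Lov}, and the fact that linear relations among $0/1$ vectors can
have exponentially large coefficients~\cite{AV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Integral and Decomposable Extensions}

We write $[n]=\{1,\dots,n\}$. An \emph{extension} of a polytope
$P\subseteq\RR^d$ is a polytope $Q\subseteq\RR^{d+d'}$ with $\pi(Q)=P$, where
$\pi$ keeps the first $d$ coordinates. Its \emph{size} is its number of facets.
Replacing $Q$ by the graph of the projection shows that arbitrary affine
projections would give nothing more.

Let $P$ be a $0/1$ polytope, so that its integer points are exactly its
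vertices. We call an extension $Q$ \emph{integral} if $\pi(y)$ is an integer
point for every vertex $y$ of $Q$. Nothing is required of the remaining
coordinates of $y$, which only makes lower bounds stronger. We call $Q$
\emph{decomposable} if its vertices are rational and, for every positive integer
$r$, each integer point of $rQ$ is a sum of $r$ integer points of $Q$.
Rationality is needed to make this notion meaningful: after appending a
coordinate equal to $\sqrt2$, no dilate would contain an integer point. The
smallest sizes of arbitrary, integral and decomposable extensions are denoted by
$\xc(P)$, $\xcint(P)$ and $\xcdec(P)$.

\begin{proposition}\label{prop:chain}
A decomposable polytope is the convex hull of its integer points. Every $0/1$
polytope $P$ satisfies $\xc(P)\le\xcint(P)\le\xcdec(P)\le 2^{\xc(P)}$.
\end{proposition}

\begin{proof}
If $y$ is a vertex of a decomposable polytope $Q$, then $ry$ is an integer point
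for some $r$. So $y$ is an average of integer points of $Q$, all of which must
equal $y$. This gives the first claim and the second inequality. The first
inequality is trivial. For the last one, the simplex of convex combinations of
the vertices of $P$ gives a decomposable extension with at most one facet per
vertex~\cite{KKT}. Distinct vertices of $P$ have distinct faces of an extension
as their preimages, and a polytope with $N$ facets has at most $2^N$ faces.
\end{proof}

For each facet of a polytope $Q$, fix an affine function that is nonnegative on
$Q$ and whose zero set in $Q$ is that facet. We call these the \emph{slack
functions} of $Q$. The \emph{nonnegative rank} of a matrix is the least number
of nonnegative matrices of rank one that sum to it. The next proposition is the
easy half of Yannakakis' theorem.

\begin{proposition}\label{prop:farkas}
Let $Q$ be a polytope of positive dimension with slack functions
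$s_1,\dots,s_N$, and let $Q'$ be $Q$ or a nonempty face of $Q$. Every affine
function that is nonnegative on $Q'$ agrees on $Q'$ with a nonnegative
combination of $s_1,\dots,s_N$. Hence, if $h_a$ are such functions and $y_b$ are
points of $Q'$, then the matrix with entries $h_a(y_b)$ has nonnegative rank at
most $N$.
\end{proposition}

\begin{proof}
By Farkas' lemma, such a function agrees on $Q'$ with
$\lambda_0+\sum_j\lambda_js_j$, where all coefficients are nonnegative. It
remains to express a positive constant through the $s_j$. Let $\beta>0$ be the
maximum of $s_1$ on $Q$ and apply Farkas' lemma to $\beta-s_1$ on $Q$. This
function attains the value zero, so its constant term $\lambda_0$ is zero.
Adding $s_1$ expresses $\beta$.
\end{proof}

\subsection{Rainbow Spanning Trees}

Let $E$ be the edge set of the complete graph on $[n]$. A \emph{rainbow tree} is
a spanning tree together with a bijection from its edges to the set $[n-1]$ of
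\emph{colours}. We identify it with the vector $x\in\{0,1\}^{E\times[n-1]}$ that
has $x_{e,\kappa}=1$ exactly when $e$ is a tree edge of colour $\kappa$. The
polytope $R_n$ is the convex hull of all rainbow trees.

For $x\in\RR^{E\times[n-1]}$ we put $x(e)=\sum_\kappa x_{e,\kappa}$. For
$S\subseteq[n]$ and $v\notin S$, we let $x(E(S))$ be the sum of $x(e)$ over the
edges inside $S$, and $x(v,S)$ the sum over the edges between $v$ and $S$. Every
$x\in R_n$ satisfies the colour equations and the subtour inequalities
\begin{equation}\label{eq:basic}
 \sum_{e\in E}x_{e,\kappa}=1\quad(\kappa\in[n-1]),\qquad
 x(E(S))\le|S|-1\quad(\emptyset\ne S\subseteq[n]).
\end{equation}

\begin{proposition}\label{prop:upper}
$\xc(R_n)=\Oh(n^3)$.
\end{proposition}

\begin{proof}
Take $n-1$ parallel copies of each edge, one of each colour. Rainbow trees are
the common bases of the graphic matroid of this multigraph and the partition
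matroid given by the colours. By Edmonds' theorem~\cite{Edm}, $R_n$ is the
intersection of the two base polytopes. So it consists of the vectors $x\ge0$
that satisfy the colour equations and for which $(x(e))_{e\in E}$ lies in the
spanning tree polytope of $K_n$. The last condition has an extended formulation
of size $\Oh(n^3)$ by Martin~\cite{Mar}.
\end{proof}

The group $\mathcal G$ of pairs consisting of a permutation of $[n]$ and a
permutation of $[n-1]$ acts on vertices, on colours and on
$\RR^{E\times[n-1]}$, and it maps $R_n$ to itself.

\subsection{Unique Disjointness}

Let $k\equiv3\pmod4$. We consider matrices $M$ whose rows $a$ and columns $b$
are indexed by the subsets of $[k]$ of size $(k+1)/4$. For $i\in\{0,1\}$, let
$\EE_iM$ be the average of $M(a,b)$ over the pairs with $|a\cap b|=i$. Under both
averages, $b$ is uniformly distributed. Let $\|M\|$ be the largest entry of $M$
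among the pairs with $|a\cap b|\le1$.

\begin{theorem}[Razborov~\cite{Raz}; in this form, Braun et al.~\cite{BFPS}]
\label{thm:raz}
There are absolute constants $\gamma,C>0$ such that every nonnegative matrix $X$
of rank one and every $0<\varepsilon<1$ satisfy
\[
 (1-\varepsilon)\,\EE_0X-\EE_1X\ \le\ k^{C}\,2^{-\gamma\varepsilon^2k}\,\|X\| .
\]
\end{theorem}

\begin{corollary}\label{cor:udisj}
Suppose that $M$ has nonnegative rank at most $N$, that
$\EE_0M-\EE_1M\ge\frac12$, and that $\EE_0M\le\rho$ for some $\rho\ge1$. Then
\[
 N\ \ge\ \frac{2^{\gamma k/(16\rho^2)}}{4k^C\,\|M\|}.
\]
\end{corollary}

\begin{proof}
For $\varepsilon=1/(4\rho)$ we have $(1-\varepsilon)\EE_0M-\EE_1M\ge\frac14$. Sum
Theorem~\ref{thm:raz} over the rank-one terms $X$ of $M$, each of which has
$\|X\|\le\|M\|$.
\end{proof}

Both of our applications use perturbations of the matrix
\begin{equation}\label{eq:delta}
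 \Delta(a,b)=1-|a\cap b|+\binom{|a\cap b|}{2}
 =\frac{(|a\cap b|-1)(|a\cap b|-2)}{2}.
\end{equation}
This expression is nonnegative for all $a,b\subseteq[k]$. It equals $1$ when $a$
and $b$ are disjoint, and $0$ when they share exactly one element.

\section{Affine Functions on Small Extensions}\label{sec:tools}

Each of the two lemmas in this section starts from a function that is not affine
and finds an affine substitute for it on any polytope with few facets.

\subsection{Absolute Values}

\begin{lemma}[Absolute value lemma]\label{lem:abs}
Let $Q$ be a polytope of positive dimension with $N$ facets, and let
$f_1,\dots,f_m,g$ be affine functions such that $\sum_{i=1}^m|f_i|\le g$ on $Q$.
Then there are affine functions $\ell_1,\dots,\ell_m$ such that, everywhere on
$Q$,
\[
 \ell_i\ge|f_i|\quad\text{for all } i,\qquad\text{and}\qquad
 \sum_{i=1}^m\ell_i\ \le\ \sqrt{2m\ln(2N)}\cdot g .
\]
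\end{lemma}

The choice $\ell_i=g$ would give the factor $m$. The lemma improves on it as
soon as $N$ is much smaller than $2^m$.

\begin{proof}
Expectations in this proof are over a uniformly random $\sigma\in\{-1,1\}^m$. We
first recall the level-one inequality: if $0\le d(\sigma)\le K$ and $\EE d=1$,
then
\begin{equation}\label{eq:level1}
 \sum_{i=1}^m\bigl|\EE[\sigma_i\,d(\sigma)]\bigr|\ \le\ \sqrt{2m\ln K}.
\end{equation}
Indeed, the left-hand side equals $A=\EE[d(\sigma)X]$ for some signed sum
$X=\sum_i\pm\sigma_i$. By Jensen's inequality,
$e^{\lambda A}\le\EE[d(\sigma)e^{\lambda X}]\le Ke^{\lambda^2m/2}$, and
$\lambda=A/m$ gives~\eqref{eq:level1}.

Let $s_1,\dots,s_N$ be the slack functions of $Q$. For each $\sigma$,
Proposition~\ref{prop:farkas} provides numbers $u_j(\sigma)\ge0$ such that
\begin{equation}\label{eq:factor}
 g-\sum_{i=1}^m\sigma_if_i=\sum_{j=1}^Nu_j(\sigma)\,s_j\qquad\text{on }Q .
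\end{equation}
Taking expectations, before and after multiplying by $\sigma_i$, we get
\[
 g=\sum_j\EE[u_j]\,s_j,\qquad f_i=-\sum_j\EE[\sigma_iu_j]\,s_j .
\]
Define $\ell_i=\sum_j|\EE[\sigma_iu_j]|\,s_j$. Clearly $|f_i|\le\ell_i\le g$ on
$Q$.

Now fix $y\in Q$. If $g(y)=0$, then all $\ell_i(y)$ vanish. Otherwise the numbers
$p_j=\EE[u_j]s_j(y)/g(y)$ form a probability distribution, and the indices with
$p_j=0$ contribute nothing to $\ell_i(y)$. For the other indices put
$d_j=u_j/\EE[u_j]$. The left-hand side of~\eqref{eq:factor} is at most $2g(y)$ at
$y$. Hence $u_j(\sigma)s_j(y)\le2g(y)$, that is, $d_j(\sigma)\le2/p_j$.
By~\eqref{eq:level1} and the concavity of the square root,
\[
 \frac{\sum_i\ell_i(y)}{g(y)}
 =\sum_jp_j\sum_i\bigl|\EE[\sigma_id_j]\bigr|
 \le\sum_jp_j\sqrt{2m\ln\frac2{p_j}}
 \le\sqrt{2m\sum_jp_j\ln\frac2{p_j}} .
\]
The entropy of $(p_j)$ is at most $\ln N$, so the last sum is at most $\ln(2N)$.
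\end{proof}

\subsection{Functions that Respect Short Relations}

Let $Y$ be a set of vectors. A function $g\colon Y\to\RR$ \emph{respects
relations of length $r$} if $y^1+\dots+y^r=\bar y^1+\dots+\bar y^r$, with all
terms in $Y$ and repetitions allowed, implies $\sum_ig(y^i)=\sum_ig(\bar y^i)$.

\begin{lemma}[Short relations lemma]\label{lem:short}
Let $Q$ be a decomposable polytope of positive dimension with $N$ facets, let $Y$
be its set of integer points, and let $K$ be a positive integer. If
$g\colon Y\to[0,1]$ respects all relations of length at most $K+N+1$, then there
is an affine function $\ell$ such that $|g(y)-\ell(y)|\le(N+1)/(2K)$ for all
$y\in Y$.
\end{lemma}

\begin{proof}
By linear programming duality, the least possible value of
$\max_{y\in Y}|g(y)-\ell(y)|$ equals the maximum of
$\frac12\sum_y(\mu_y-\nu_y)g(y)$ over all pairs of probability distributions
$\mu,\nu$ on $Y$ with $\sum_y\mu_yy=\sum_y\nu_yy$. This program has at most
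$\dim Q+2\le N+1$ independent equations. So it has an optimal solution in which
at most $N+1$ of the numbers $\mu_y,\nu_y$ are nonzero.

Let $\mu'_y=\lceil K\mu_y\rceil$ and $\nu'_y=\lfloor K\nu_y\rfloor$. Then
\[
 \sum_y\mu'_yy-\sum_y\nu'_yy
 =\sum_y(\mu'_y-K\mu_y)\,y+\sum_y(K\nu_y-\nu'_y)\,y .
\]
The left-hand side is an integer point. The right-hand side is a nonnegative
combination of points of $Q$ whose coefficients sum to the integer
$r=\sum_y\mu'_y-\sum_y\nu'_y$, and $0\le r\le N+1$. As $Q$ is decomposable, there
are $y^1,\dots,y^r\in Y$ with
\[
 \sum_y\mu'_yy=\sum_y\nu'_yy+y^1+\dots+y^r
\]
(for $r=0$ this is immediate). This is a relation of length
$\sum_y\mu'_y\le K+N+1$. Therefore
\[
 K\sum_y\mu_yg(y)\le\sum_y\mu'_yg(y)=\sum_y\nu'_yg(y)+\sum_{i=1}^rg(y^i)
 \le K\sum_y\nu_yg(y)+N+1,
\]
which proves the bound.
\end{proof}

\section{Integral Extensions of $R_n$}\label{sec:int}

We prove the main result in a form that also tolerates a limited number of
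fractional coordinates.

\begin{theorem}[Integral extension complexity of $R_n$]\label{thm:main}
There are absolute constants $\gamma',C'>0$ with the following property. Let
$n\ge3$ and $t\ge0$, and let $Q$ be an extension of $R_n$ such that $\pi(y)$ has
at most $t$ non-integral coordinates for every vertex $y$ of $Q$. Then the size
of $Q$ is at least
\[
 n^{-C'}\cdot2^{\gamma'n^{1/7}/(t+1)^2}.
\]
In particular, $\xcint(R_n)\ge2^{\Omega(n^{1/7})}$, whereas $\xc(R_n)=\Oh(n^3)$.
\end{theorem}

The proof has three steps. We first put the subtour inequalities in the form
required by Lemma~\ref{lem:abs}. Next we build a coloured graph, the
\emph{template}, in which a few of the equations $f_i=0$ force a rainbow tree to
encode a stable set. Lemma~\ref{lem:abs} controls only most of the indices $i$,
so the template hides each index that we need among many indistinguishable ones.
Finally, we relabel the template at random and read off a unique disjointness
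matrix from a face of $Q$.

For disjoint sets $S,L\subseteq[n]$ with $S\neq\emptyset$, and for $v\in L$,
define the affine functions
\[
 f_{S,v}(x)=x(v,S)-1,\qquad
 g_{S,L}(x)=2\bigl(|S|-1-x(E(S))\bigr)-\sum_{v\in L}f_{S,v}(x).
\]

\begin{lemma}\label{lem:subtour}
Every $x\in R_n$ satisfies $\sum_{v\in L}|f_{S,v}(x)|\le g_{S,L}(x)$.
\end{lemma}

\begin{proof}
Let $I=\{v\in L\mid f_{S,v}(x)>0\}$. By~\eqref{eq:basic},
\[
 x(E(S))+\sum_{v\in I}x(v,S)\le x(E(S\cup I))\le|S|+|I|-1 .
\]
Thus $\sum_{v\in I}f_{S,v}(x)\le|S|-1-x(E(S))$. It remains to use
$|f|=2\max\{f,0\}-f$.
\end{proof}

\subsection{The Template}

Let $H=(U,F)$ be a graph without isolated vertices, let $m\ge1$ be an integer,
and assume that
\begin{equation}\label{eq:room}
 n\ \ge\ 1+4|F|(3m+1).
\end{equation}
The template is an edge-coloured graph on the vertex set $[n]$, defined as
follows.

\paragraph{Vertices.}
There is a \emph{root} $o$. For each $e\in F$ and each $i\in\ZZ_4$ there is a
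\emph{layer} $L_{e,i}$ of $3m+1$ vertices, and the layers are disjoint. The layer
$L_{e,i}$ consists of one \emph{core} vertex $c_{e,i}$ and of $m$ \emph{single},
$m$ \emph{upper} and $m$ \emph{lower} vertices. The remaining vertices of $[n]$
are \emph{padding}. For $e=uv$, with its ends listed in a fixed order, we say
that $u$ \emph{owns} $c_{e,1}$ and $c_{e,3}$, and that $v$ owns $c_{e,0}$ and
$c_{e,2}$.

\paragraph{Edges.}
All single, upper and padding vertices are joined to $o$. The upper vertices of
$L_{e,i}$ are joined to the lower vertices of $L_{e,i+1}$ by a perfect matching.
We call all these edges \emph{fixed}. In addition, each core vertex $c=c_{e,i}$
has two edges assigned to it,
\[
 \spoke(c)=\{o,c_{e,i}\}\qquad\text{and}\qquad\rim(c)=\{c_{e,i-1},c_{e,i}\}.
\]
So the four core vertices of each $e\in F$ form a wheel with centre $o$.

\paragraph{Colours.}
Each fixed edge has a colour of its own. For $u\in U$, list the core vertices
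owned by $u$ as $c^1_u,\dots,c^d_u$. For each $j$ modulo $d$, the edges
$\spoke(c^j_u)$ and $\rim(c^{j+1}_u)$ share a colour that is used nowhere else.
Altogether there is one colour for each vertex other than $o$, and we identify
the colours with $[n-1]$.

\medskip
We say that $x\in R_n$ is \emph{supported on the template} if $x_{e,\kappa}=0$
whenever $e$ is not a template edge of colour $\kappa$. For $u\in U$ we put
$z_u(x)=x(\rim(c^1_u))$. For a core vertex $c=c_{e,i}$ we put
\[
 L_c=L_{e,i},\qquad
 S_c=\{o\}\cup\{v\in L_{e,i-1}\mid v\text{ is not a lower vertex}\}.
\]

For a stable set $Z$ of $H$, let $T_Z$ consist of all fixed edges and, for each
core vertex $c$, of $\rim(c)$ if the owner of $c$ lies in $Z$ and of $\spoke(c)$
otherwise. Consecutive core vertices of a wheel have adjacent owners. So if
$c_{e,i}$ uses its rim edge, then $c_{e,i-1}$ and $c_{e,i+1}$ use their spokes.
Hence $T_Z$ is a spanning tree consisting of paths of length one or two that
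start at $o$. It contains each colour once, because for each $u$ it contains
either all spokes or all rim edges of the vertices owned by $u$. Thus $T_Z$ is a
vertex of $R_n$ supported on the template, and $z_u(T_Z)$ is $1$ for $u\in Z$ and
$0$ otherwise.

The next lemma says that $c$ cannot be recognized from $T_Z$, $S_c$ and $L_c$.

\begin{lemma}\label{lem:hide}
Let $Z$ be a stable set of $H$ and let $c$ be a core vertex. Then
\begin{enumerate}
\item $g_{S_c,L_c}(T_Z)\le2$;
\item there are $\psi_0,\dots,\psi_m\in\mathcal G$ such that $\psi_jT_Z=T_Z$,
$\psi_jS_c=S_c$ and $\psi_jL_c=L_c$ for all $j$, and the vertices
$\psi_0c,\dots,\psi_mc$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=c_{e,i}$, and view $T_Z$ as rooted at $o$. The parent of a vertex
$v\in L_c$ lies in $S_c$, since it is $o$, an upper vertex of $L_{e,i-1}$, or
$c_{e,i-1}$. A child of $v$ lies in $L_{e,i+1}$, which is disjoint from $S_c$. So
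$f_{S_c,v}(T_Z)=0$ for all $v\in L_c$. Moreover, every vertex of
$S_c\setminus\{o\}$, except possibly $c_{e,i-1}$, is adjacent to $o$ in $T_Z$. So
$T_Z$ has at least $|S_c|-2$ edges inside $S_c$. This proves the first claim.

For the second claim, note that the colours are in bijection with the edges of
$T_Z$. Hence every automorphism of the underlying tree extends, by a permutation
of the colours, to an element of $\mathcal G$ that fixes $T_Z$. We take $\psi_0$
to be the identity, and obtain $m$ further automorphisms as follows.
\begin{itemize}
\item If $c$ is a leaf adjacent to $o$, exchange it with any of the $m$ single
vertices of $L_{e,i}$.
\item If $c$ is adjacent to $o$ and has the child $c_{e,i+1}$, exchange the pair
$(c,c_{e,i+1})$ with any of the $m$ pairs formed by an upper vertex of $L_{e,i}$
and its child.
\item If $c$ is the child of $c_{e,i-1}$, exchange the pair $(c_{e,i-1},c)$ with
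any of the $m$ pairs formed by an upper vertex of $L_{e,i-1}$ and its child.
\end{itemize}
Each exchange preserves every layer. In the first two cases it moves no vertex
of $S_c$, and in the third it exchanges two vertices of $S_c$ with each other and
fixes the rest of $S_c$. The images of $c$ are distinct.
\end{proof}

The template encodes stable sets in the following robust sense. Here $\alpha(H[W])$
is the largest size of a stable set of $H$ contained in $W$.

\begin{lemma}\label{lem:stable}
Let $x\in R_n$ be supported on the template and have at most $t$ non-integral
coordinates. Then every $W\subseteq U$ satisfies
\[
 \sum_{u\in W}z_u(x)\ \le\ \alpha(H[W])+t+\sum_{c\text{ core}}|f_{S_c,c}(x)| .
\]
\end{lemma}

\begin{proof}
The only template edges between a core vertex $c$ and $S_c$ are its spoke and its
rim edge. Therefore
\[
 f_{S_c,c}(x)=x(\spoke(c))+x(\rim(c))-1 .
\]
Call $c$ \emph{regular} if $x(\spoke(c))$ and $x(\rim(c))$ are integers with sum
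$1$. An irregular core vertex either has a non-integral coordinate on one of its
own two edges, or it has $|f_{S_c,c}(x)|=1$. Call $u\in U$ \emph{good} if all
core vertices that it owns are regular. Then at most
$t+\sum_c|f_{S_c,c}(x)|$ vertices of $H$ are not good, and each of them has
$z_u(x)\le1$.

Let $u$ be good. The colour equations in~\eqref{eq:basic} and regularity give
\[
 x(\rim(c_u^{j+1}))=1-x(\spoke(c_u^j))=x(\rim(c_u^j))
\]
for all $j$. So the rim edges of all vertices owned by $u$ have the same value
$z_u(x)\in\{0,1\}$. If the two ends of an edge $e\in F$ were good and had value
$1$, then all four rim edges of the wheel of $e$ would have value $1$. This would
violate the subtour inequality for its four core vertices. Hence the good
vertices $u$ with $z_u(x)=1$ form a stable set, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $N$ be the size of $Q$. We may assume that $t\le n^3$, since $R_n$ has fewer
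coordinates than that. We may also assume that $n$ is large, since a large $C'$
makes the bound trivial for the remaining values of $n$.

\paragraph{Step 1: The graph $H$.}
For $k\equiv3\pmod 4$, let $H=(U,F)$ be the complete graph on $[k]$ with each
edge subdivided twice. Thus the edge $ij$ becomes the path $i,\,(i,j),\,(j,i),\,j$,
and $|F|=3\binom k2$. Put $m=384\,|F|^2k$, and choose $k$ as large as possible
subject to~\eqref{eq:room}. Then $k=\Theta(n^{1/7})$. If $\ln(2N)>k$ we are done,
so we assume that $\ln(2N)\le k$.

For $a\subseteq[k]$, let $W_a$ consist of $a$ and of all $(i,j)$ with $i,j\in a$.
A stable set in $W_a$ that contains $q$ elements of $a$ contains at most
$\binom{|a|}2-\binom q2$ subdivision vertices. Since $q-\binom q2\le1$, we have
\begin{equation}\label{eq:alpha}
 \alpha(H[W_a])\le1+\binom{|a|}2 .
\end{equation}
For $b\subseteq[k]$, let $Z_b$ consist of $b$ and, for each pair
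$\{i,j\}\not\subseteq b$, of one of its two subdivision vertices that has no
neighbour in $b$. The set $Z_b$ is stable, and by~\eqref{eq:delta},
\begin{equation}\label{eq:slack}
 1+\binom{|a|}2-|Z_b\cap W_a|=\Delta(a,b).
\end{equation}

\paragraph{Step 2: A penalty that is small on the chosen trees.}
We make two sets of choices that do not refer to the template. First, for every
rainbow tree $T$ we fix a point $\hat y(T)\in Q$ that projects to $T$. Second,
for all disjoint $S,L\subseteq[n]$ with $S\ne\emptyset$ and $|L|=3m+1$, we apply
Lemma~\ref{lem:abs} to the functions $f_{S,v}\circ\pi$, $v\in L$, and
$g_{S,L}\circ\pi$. This is allowed by Lemma~\ref{lem:subtour}. We obtain affine
functions $\ell_{S,L,v}$ such that, on $Q$,
\begin{equation}\label{eq:ell}
 \ell_{S,L,v}\ge|f_{S,v}\circ\pi|,\qquad
 \sum_{v\in L}\ell_{S,L,v}\le\sqrt{2(3m+1)k}\cdot(g_{S,L}\circ\pi).
\end{equation}
For $\phi\in\mathcal G$ define the \emph{penalty}
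\[
 p_\phi=\sum_{c\text{ core}}\ell_{\phi S_c,\,\phi L_c,\,\phi c},
\]
which is an affine function and is nonnegative on $Q$.

Put $\Lambda=2\sqrt{2(3m+1)k}$. The choice of $m$ gives
\[
 (4|F|\Lambda)^2=128\,|F|^2k\,(3m+1)\le m(m+1),\qquad\text{so}\qquad
 4|F|\Lambda\le m+1 .
\]
Fix a stable set $Z$ and a core vertex $c$. We have
$g_{\phi S_c,\phi L_c}(\phi T_Z)=g_{S_c,L_c}(T_Z)\le2$ by Lemma~\ref{lem:hide}.
Hence~\eqref{eq:ell} gives, for every $\phi$,
\begin{equation}\label{eq:layer}
 \sum_{v\in\phi L_c}\ell_{\phi S_c,\phi L_c,v}\bigl(\hat y(\phi T_Z)\bigr)
 \le\Lambda .
\end{equation}
Now let $\phi$ be uniformly random, and let $\psi_0,\dots,\psi_m$ be as in
Lemma~\ref{lem:hide}. Each $\phi\psi_j$ is uniformly random as well. Replacing
$\phi$ by $\phi\psi_j$ does not change $\phi T_Z$, $\phi S_c$ or $\phi L_c$, so
\[
 \EE_\phi\,\ell_{\phi S_c,\phi L_c,\phi c}\bigl(\hat y(\phi T_Z)\bigr)
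 =\frac1{m+1}\,\EE_\phi\sum_{j=0}^m
 \ell_{\phi S_c,\phi L_c,\phi\psi_jc}\bigl(\hat y(\phi T_Z)\bigr)
 \le\frac{\Lambda}{m+1}.
\]
The inequality holds by~\eqref{eq:layer}, because the vertices $\phi\psi_jc$ are
distinct members of $\phi L_c$ and all terms are nonnegative. There are $4|F|$
core vertices. Summing over them, we conclude that for every stable set $Z$,
\[
 \EE_\phi\,p_\phi\bigl(\hat y(\phi T_Z)\bigr)\le1,\qquad\text{and}\qquad
 p_\phi\bigl(\hat y(\phi T_Z)\bigr)\le m+1\quad\text{for every }\phi .
\]
We average the first bound over $Z=Z_b$, where $b$ ranges over the subsets of
$[k]$ of size $(k+1)/4$. This yields a single $\phi$, fixed from now on, for
which the points $y_b=\hat y(\phi T_{Z_b})$ satisfy
\begin{equation}\label{eq:penalty}
 \bar p:=\EE_b\,p_\phi(y_b)\le1,\qquad 0\le p_\phi(y_b)\le m+1 .
\end{equation}

\paragraph{Step 3: A face of $Q$.}
Let $Q'$ be the set of all $y\in Q$ for which $\phi^{-1}\pi(y)$ is supported on
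the template. It is obtained by setting nonnegative coordinates to zero, so it is
a face of $Q$, and it contains all the points $y_b$. For $a\subseteq[k]$ consider
the affine function
\[
 h_a(y)=1+\binom{|a|}2+t+p_\phi(y)-\sum_{u\in W_a}z_u\bigl(\phi^{-1}\pi(y)\bigr).
\]
We claim that $h_a\ge0$ on $Q'$. It suffices to check this at a vertex $y$ of
$Q'$, and this is the only place where the hypothesis on $Q$ is used. Since $y$
is also a vertex of $Q$, the point $x=\phi^{-1}\pi(y)$ has at most $t$
non-integral coordinates. By~\eqref{eq:ell},
\[
 \sum_c|f_{S_c,c}(x)|=\sum_c|f_{\phi S_c,\phi c}(\pi(y))|\le p_\phi(y).
\]
So the claim follows from Lemma~\ref{lem:stable} and~\eqref{eq:alpha}.

By Proposition~\ref{prop:farkas}, the matrix $M(a,b)=h_a(y_b)$ has nonnegative
rank at most $N$. By~\eqref{eq:slack},
\[
 M(a,b)=\Delta(a,b)+t+p_\phi(y_b).
\]
Hence $\EE_0M=1+t+\bar p$ and $\EE_1M=t+\bar p$. By~\eqref{eq:penalty} we have
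$\EE_0M\le t+2$ and $\|M\|\le t+m+2$. Corollary~\ref{cor:udisj} gives
\[
 N\ \ge\ \frac{2^{\gamma k/(16(t+2)^2)}}{4k^C\,(t+m+2)} .
\]
As $k=\Theta(n^{1/7})$, $m\le n$ and $t\le n^3$, this is the claimed bound. The
last sentence of the theorem is the case $t=0$ together with
Proposition~\ref{prop:upper}.\qed

\section{Decomposable Extensions of a Polytope with Few Facets}\label{sec:dec}

Theorem~\ref{thm:main} and Proposition~\ref{prop:chain} already give an
exponential gap between $\xc$ and $\xcdec$. We now show that decomposability can
be exponentially expensive even when integrality is free. A $0/1$ polytope is an
integral extension of itself, so it suffices to prove the following.

\begin{theorem}[Decomposable extension complexity]\label{thm:dec}
For every $k\equiv3\pmod4$ there is an explicit $0/1$ polytope $P_k$ with
$\Oh(k^3)$ coordinates and $\Oh(k^3)$ facets such that
$\xcdec(P_k)\ge2^{\Omega(k)}$.
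\end{theorem}

The building block is a $0/1$ polytope with only one affine relation among its
vertices. Let
\[
 \Omega=\{\omega_{10},\omega_{01}\}\cup\Omega_{00}\cup\Omega_{11},\qquad
 \Omega_{00}=\{\xi_0,\dots,\xi_k\},\quad\Omega_{11}=\{\eta_0,\dots,\eta_k\},
\]
and define $w\in\ZZ^\Omega$ by
\[
 w(\omega_{10})=w(\omega_{01})=-2^k,\qquad w(\xi_0)=w(\eta_0)=1,\qquad
 w(\xi_j)=w(\eta_j)=2^{j-1}\quad(1\le j\le k).
\]
The entries of $w$ sum to zero. Consider the following list of $2k+3$ subsets of
$\Omega$:
\begin{enumerate}
\item $\{\omega_{10}\}\cup\Omega_{11}$ and $\{\omega_{01}\}\cup\Omega_{11}$;
\item $\{\omega_{10},\xi_j\}\cup(\Omega_{11}\setminus\{\eta_j\})$ for
$0\le j\le k$;
\item $\{\omega_{10},\xi_j\}\cup\{\eta_j,\dots,\eta_k\}$ for $1\le j\le k$.
\end{enumerate}
For $\omega\in\Omega$, let $v_\omega\in\{0,1\}^{2k+3}$ record which of these sets
contain $\omega$, and let $\Gamma=\conv\{v_\omega\mid\omega\in\Omega\}$. The
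first two coordinates of $v_\omega$ are $(1,0)$ for $\omega_{10}$, $(0,1)$ for
$\omega_{01}$, $(0,0)$ on $\Omega_{00}$ and $(1,1)$ on $\Omega_{11}$.

\begin{lemma}\label{lem:gadget}
A vector $\lambda\in\RR^\Omega$ satisfies $\sum_\omega\lambda(\omega)v_\omega=0$
if and only if it is a multiple of $w$. The polytope $\Gamma$ has at most $4k+4$
facets, and each of its points is a convex combination of the $v_\omega$ in which
$\omega_{10}$ or $\omega_{01}$ has coefficient zero.
\end{lemma}

\begin{proof}
The equation says that $\lambda$ sums to zero on each set of the list. The first
item means that
$\lambda(\omega_{10})=\lambda(\omega_{01})=-\sum_j\lambda(\eta_j)$. Given this,
the second item means that $\lambda(\xi_j)=\lambda(\eta_j)$ for all $j$. Given
both, the third means that $\lambda(\eta_j)=\sum_{i<j}\lambda(\eta_i)$ for
$j\ge1$. Together these conditions are equivalent to
$\lambda=\lambda(\eta_0)\,w$.

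A point of the affine hull of $\Gamma$ can therefore be written as
$\sum_\omega\lambda(\omega)v_\omega$ with $\sum_\omega\lambda(\omega)=1$, where
$\lambda$ is unique up to adding a multiple of $w$. The point lies in $\Gamma$ if
and only if $\lambda+\tau w\ge0$ for some $\tau$, that is, if and only if
\[
 \frac{\lambda(\omega)}{2^k}+\frac{\lambda(\omega')}{w(\omega')}\ge0
 \qquad\text{for all }\omega\in\{\omega_{10},\omega_{01}\},\
 \omega'\in\Omega_{00}\cup\Omega_{11}.
\]
The left-hand sides do not change when $w$ is added to $\lambda$, so these are
$4k+4$ affine inequalities in the point itself. The largest feasible $\tau$ makes
the coefficient of $\omega_{10}$ or of $\omega_{01}$ zero.
\end{proof}

We now place one copy of $\Gamma$ on each pair of elements of $[k]$. Let $P_k$ be
the set of all vectors $\bigl(z,(x^{ij})_{1\le i<j\le k}\bigr)$ such that
$z\in\RR^k$, each $x^{ij}$ lies in $\Gamma$, and the first two coordinates of
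$x^{ij}$ are $(z_i,z_j)$. It has $\Oh(k^3)$ coordinates and at most
$(4k+4)\binom k2$ facets. Every $z\in\{0,1\}^k$ extends to a $0/1$ point of
$P_k$.

\begin{lemma}\label{lem:Pk}
$P_k$ is a $0/1$ polytope. For all $i<j$, the function $z_iz_j$ on its vertices
respects all relations of length less than $2^k$.
\end{lemma}

\begin{proof}
Take a point of $P_k$, and write each $x^{ij}$ as a convex combination as in
Lemma~\ref{lem:gadget}. View its coefficients as a probability distribution
$\lambda^{ij}$ on $\Omega$. Under $\lambda^{ij}$, the first two coordinates of
$v_\omega$ are random bits with means $z_i$ and $z_j$, and one of the outcomes
$(1,0)$ and $(0,1)$ has probability zero. These conditions determine their joint
distribution. It is that of $(\zeta_i,\zeta_j)$, where $\theta$ is uniform in
$[0,1]$ and $\zeta_i=1$ if $\theta<z_i$, and $\zeta_i=0$ otherwise.

Draw one $\theta$ for all pairs. Then draw each $\omega^{ij}$ from
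$\lambda^{ij}$, conditioned on the first two coordinates of $v_{\omega^{ij}}$
being $(\zeta_i,\zeta_j)$. The vector $\bigl(\zeta,(v_{\omega^{ij}})\bigr)$ is a
random $0/1$ point of $P_k$, and its expectation is the given point. So $P_k$ is
a $0/1$ polytope.

Now take a relation of length $r<2^k$ among the vertices of $P_k$, and fix $i<j$.
Let $\lambda(\omega)$ be the number of terms on the left with $x^{ij}=v_\omega$,
minus the number of such terms on the right. By Lemma~\ref{lem:gadget},
$\lambda=\lambda(\eta_0)\,w$, and $\lambda(\eta_0)$ is an integer. Since
$|\lambda(\omega_{10})|\le r<2^k$, we get $\lambda=0$. Thus the two sides have
the same multiset of blocks $x^{ij}$, and $z_iz_j$ is a function of that block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Let $Q$ be a decomposable extension of $P_k$ with $N$ facets, and let $Y$ be its
set of integer points. We may assume that $N+1\le2^k/(4k^2)$. Each $y\in Y$
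projects to a vertex of $P_k$, whose first $k$ coordinates we denote by $z(y)$.
For $a\subseteq[k]$ define
\[
 g_a(y)=1-\sum_{i\in a}z_i(y)+\sum_{i,j\in a,\ i<j}z_i(y)z_j(y)\qquad(y\in Y).
\]
If $z(y)$ is the incidence vector of $b$, then $g_a(y)=\Delta(a,b)$. In
particular $0\le g_a\le k^2$.

A relation among points of $Y$ projects to a relation among vertices of $P_k$. So
by Lemma~\ref{lem:Pk}, $g_a$ respects all relations of length less than $2^k$. We
apply Lemma~\ref{lem:short} to $g_a/k^2$ with $K=2^{k-1}$, noting that
$K+N+1<2^k$. This gives an affine function $\ell_a$ with
\[
 |g_a(y)-\ell_a(y)|\le\frac{k^2(N+1)}{2^k}\le\frac14\qquad\text{for all }y\in Y .
\]
The function $\ell_a+\frac14$ is nonnegative on $Y$, and hence on $Q=\conv Y$.

For each $b$, choose $y_b\in Y$ such that $z(y_b)$ is the incidence vector of
$b$; a vertex of $Q$ above a suitable vertex of $P_k$ will do. By
Proposition~\ref{prop:farkas}, the matrix $M(a,b)=\ell_a(y_b)+\frac14$ has
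nonnegative rank at most $N$. Its entries satisfy
$\Delta(a,b)\le M(a,b)\le\Delta(a,b)+\frac12$. Thus $\EE_0M-\EE_1M\ge\frac12$,
and $\EE_0M\le\|M\|\le\frac32$. Corollary~\ref{cor:udisj} gives
$N\ge2^{\Omega(k)}$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Totally Unimodular Systems and Network Flows}

\begin{corollary}\label{cor:tu}
Let $A$ be totally unimodular, let $b$ be an integer vector, and suppose that
$Q=\{y\mid Ay\le b\}$ is bounded. If an affine map with integer coefficients
takes $Q$ onto $R_n$, then $Q$ has $2^{\Omega(n^{1/7})}$ facets. If such a map
takes $Q$ onto $P_k$, then $Q$ has $2^{\Omega(k)}$ facets. The same bounds hold
for the number of arcs when $Q$ is the polytope of feasible flows in a network
with integer capacities and demands.
\end{corollary}

\begin{proof}
By the theorem of Baum and Trotter~\cite{BT}, $Q$ is decomposable. If $\Pi$ is
the given map, then $\{(\Pi(y),y)\mid y\in Q\}$ is a decomposable extension with
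as many facets as $Q$. Apply Theorem~\ref{thm:main} with
Proposition~\ref{prop:chain}, or Theorem~\ref{thm:dec}. A flow polytope is given
by a totally unimodular system and has at most two facets per arc.
\end{proof}

\subsection{Fractional Vertices and MSO Polytopes}

Solving the bound of Theorem~\ref{thm:main} for $t$ shows that a compact
formulation of $R_n$ cannot even be nearly integral.

\begin{corollary}
Every family of extensions of the polytopes $R_n$ of size polynomial in $n$ has
vertices whose projections have $\Omega\bigl(n^{1/14}/\sqrt{\log n}\bigr)$
non-integral coordinates.
\end{corollary}

Being a rainbow tree is expressible by a fixed MSO formula over the incidence
structure of vertices, coloured edges and colours. On structures of bounded
treewidth, the results of~\cite{KKT} give decomposable extensions of linear size
for this formula. Theorem~\ref{thm:main} shows that outside bounded treewidth the
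two conclusions come apart: an MSO-definable polytope can keep an extension of
polynomial size while all its decomposable, and even all its integral, extensions
are exponentially large.

\subsection{Open Problems}

We have not settled whether the spanning tree polytope itself, without colours,
has an integral extension of polynomial size. Lemmas~\ref{lem:abs}
and~\ref{lem:subtour} apply to it, but Lemma~\ref{lem:stable} needs the colour
equations. We also do not claim that the exponent $1/7$ is optimal. More
generally, Proposition~\ref{prop:chain} leaves room for $0/1$ polytopes with
$\xcint(P)=2^{\Omega(\xc(P))}$, and we do not know whether they exist.

\end{document}
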